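\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rbin}{\mathrm{rank}_{\mathrm{bin}}}
\newcommand{\Rtwo}{\mathrm{rank}_2}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{The Query Complexity of Testing the Binary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, how many queries are needed to test whether a $0,1$ matrix has binary rank at most $d$, with distance parameter $\epsilon$. We give an adaptive algorithm with $O(d^3/\epsilon)$ queries, and a non-adaptive one-sided error algorithm with $\tilde O(d^3/\epsilon)$ queries. The previous bounds were $O(d^3\log(d+1)/\epsilon^2)$, due to Parnas, and $\tilde O(d^4/\epsilon^2)$, due to Bshouty.

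We then prove that every algorithm, even an adaptive one with two-sided error, needs $\Omega(d^3/(\epsilon\,\mathrm{polylog}\,d))$ queries. When $\epsilon$ is below a small constant times $1/d^2$, the logarithmic loss disappears and the query complexity is $\Theta(d^3/\epsilon)$.
\end{abstract}

\section{Introduction}

The {\em binary rank} $\Rbin(M)$ of an $n\times m$ matrix $M$ with $0,1$ entries is the least $d$ such that $M=A\cdot B$ over the integers, for $0,1$ matrices $A$ and $B$ of sizes $n\times d$ and $d\times m$. Equivalently, it is the least number of all-one rectangles that partition the ones of $M$. Computing it is $NP$-hard~\cite{JR}, and we study it in the framework of property testing, introduced by Rubinfeld and Sudan~\cite{RS} and by Goldreich, Goldwasser and Ron~\cite{GGR}.

Let $\dist(M,M')$ be the fraction of entries on which $M$ and $M'$ differ. We call $M$ {\em $\epsilon$-far} from a class of $0,1$ matrices if $\dist(M,M')\ge\epsilon$ for all $M'$ in the class.

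\begin{definition}
A {\em testing algorithm} for the binary rank receives $d$ and $\epsilon$, and may query entries of $M$. With probability at least $2/3$, it must accept if $\Rbin(M)\le d$ and reject if $M$ is $\epsilon$-far from binary rank at most $d$. It has {\em one-sided error} if in the first case it always accepts. It is {\em non-adaptive} if it selects all its queries before seeing any answer.
\end{definition}

The rank over a field is well understood. Krauthgamer and Sasson~\cite{KS} tested it with $O(d^2/\epsilon^2)$ queries, and Li, Wang and Woodruff~\cite{LWW} with $O(d^2/\epsilon)$ adaptive queries. Balcan, Li, Woodruff and Zhang~\cite{BLWZ} showed that the non-adaptive complexity is $\tilde\Theta(d^2/\epsilon)$.

For the binary rank, the algorithms of Parnas, Ron and Shraibman~\cite{PRS} and of Bshouty~\cite{Bsh23} make a number of queries exponential in $d$. Parnas~\cite{Par} gave the first polynomial bound, an adaptive two-sided error algorithm with $O(d^3\log(d+1)/\epsilon^2)$ queries. Bshouty~\cite{Bsh26} then gave a non-adaptive one-sided error algorithm with $O(d^2(d+\log(1/\epsilon))^2/\epsilon^2)$ queries. He also proved a lower bound of $\Omega(d^{3/2}\log(1/\epsilon)/\epsilon)$ for that model. We improve both upper bounds.

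\begin{theorem}\label{thm:adaptive}
For all $d\ge1$ and $0<\epsilon\le1$, the binary rank can be tested adaptively, with two-sided error, using $O(d^3/\epsilon)$ queries.
\end{theorem}

\begin{theorem}\label{thm:nonadaptive}
For all $d\ge1$ and $0<\epsilon\le1$, the binary rank can be tested non-adaptively, with one-sided error, using $O\bigl(d^2(d+\log\frac2\epsilon)\log^4\frac2\epsilon\,/\epsilon\bigr)$ queries.
\end{theorem}

Our main result is a matching lower bound. It shows that the binary rank is harder to test than the rank over a field, by a factor of about $d$.

\begin{theorem}\label{thm:lower}
There are positive constants $c,c'$ such that for all sufficiently large $d$, every testing algorithm for the binary rank, adaptive or not and with two-sided error, makes in the worst case
\begin{enumerate}
\item[(a)] $\Omega(d^3/\epsilon)$ queries if $\epsilon\le c/d^2$, and
\item[(b)] $\Omega\bigl(d^3/(\epsilon\log^{c'}d)\bigr)$ queries if $\epsilon\le c$.
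\end{enumerate}
\end{theorem}

Thus the query complexity is $\tilde\Theta(d^3/\epsilon)$ with or without adaptivity, and with either kind of error. Theorem~\ref{thm:adaptive} is optimal up to a constant factor when $\epsilon\le c/d^2$. For larger $\epsilon$ a gap of $\mathrm{polylog}\,d$ remains, which we do not know how to close. In Theorem~\ref{thm:nonadaptive} at least one factor of $\log(1/\epsilon)$ is necessary for fixed $d$, by~\cite{Bsh26}.

The binary rank of the reduced adjacency matrix of a bipartite graph equals its biclique partition number~\cite{GPJL}, so the same bounds hold for testing that parameter. All our statements concern queries. The adaptive algorithm runs in time $2^{O(d^2)}/\epsilon$, and the non-adaptive one decides by exhaustive search.

\subsection*{Overview of our Proofs}

\begin{enumerate}
\item {\bf Round a core.} Like the algorithm of~\cite{Par}, ours finds a small invertible sub-matrix, called a core, and enumerates $2^{O(d^2)}$ ways of turning it into a binary decomposition. In~\cite[Lemma 7]{Par} a single subspace is used and all rows and columns that violate it are discarded, so a core with error $\delta$ gives error $O(\sqrt{d\delta})$. We use a chain of subspaces and get error $O(d\delta)$.

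\item {\bf Extend a decomposition of a sparse sample.} The non-adaptive algorithm samples rows and columns at several scales, and reads only a few of the entries where they meet. We extend any decomposition consistent with these entries first to all rows and then to all columns. The tools are a linear sketch and the minimax theorem.

\item {\bf Hide a table.} For the lower bound we force most of the $d$ rectangles to be fixed in advance. The other $\Theta(d)$ rectangles store one row each of a table with about $d^2$ bits. A decomposition exists if the rows of the table are codewords, and about $d^2$ bits must be seen to tell whether they are. Only an $O(\epsilon)$ fraction of the rows of $M$ carry information about the table, a constant number of bits each. About $d$ queries to a row are needed to learn anything from it, including whether it is one of these rows.
\end{enumerate}

\section{Preliminaries}

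We write $[s]=\{1,\dots,s\}$, and logarithms are in base $2$. For lists $I,J$ of indices, $M[I,J]$ is the corresponding sub-matrix. The inner product is written $a\cdot b$ over the integers and $\ip ab$ over $\F$. The rank over $\F$ is $\Rtwo(M)$, and clearly $\Rtwo(M)\le\Rbin(M)$.

For a graph $G$ on $[d]$, let $\cA_G$ and $\cB_G$ be the sets of indicator vectors of its cliques and of its independent sets. Both contain the zero vector, and $a\cdot b\in\{0,1\}$ for all $a\in\cA_G$ and $b\in\cB_G$.

\begin{lemma}[{Parnas~\cite[Lemma 9]{Par}}]\label{lem:graph}
$\Rbin(M)\le d$ if and only if there are a graph $G$ on $[d]$ and vectors $a_i\in\cA_G$, $b_j\in\cB_G$ with $M_{i,j}=a_i\cdot b_j$ for all $i,j$.
\end{lemma}

Indeed, given a decomposition, join two coordinates whenever some row of $A$ has ones in both. If $x,y\in\F^d$, $a\in\cA_G$ and $b\in\cB_G$, then in $\F^{2d}$ we have
\begin{equation}\label{eq:lift}
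a\cdot b\ne\ip xy\quad\Longleftrightarrow\quad\ip{(a,x)}{(b,y)}=1.
\end{equation}

We use Chernoff's bounds for a sum $Z$ of independent variables with values in $[0,1]$. If $\E Z\ge\mu$ then $\Pr[Z\le\mu/2]\le e^{-\mu/8}$, and if $\E Z\le\mu$ then $\Pr[Z\ge2\mu]\le e^{-\mu/3}$.

\section{Testing the binary rank adaptively}

\subsection{Rounding a matrix of low rank}

A {\em rule} consists of a graph $G$ on $[d]$ and an ordered basis $e_1,\dots,e_{2d}$ of $\F^{2d}$. There are at most $2^{5d^2}$ rules. The {\em height} of $u\in\F^{2d}$ is the least $t\ge0$ with $u\in\mathrm{span}(e_1,\dots,e_t)$. The {\em depth} of $v$ is the largest $t\ge0$ such that $v$ is orthogonal to $e_1,\dots,e_t$. If $\ip uv=1$, then the height of $u$ exceeds the depth of $v$.

For $x,y\in\F^d$, let $f(x)$ be the $a\in\cA_G$ that minimizes the height of $(a,x)$. Let $g(y)$ be the $b\in\cB_G$ that maximizes the depth of $(b,y)$. Ties are broken lexicographically. Given vectors $x_i,y_j$, the {\em matrix of the rule} has entries $f(x_i)\cdot g(y_j)$. Its binary rank is at most $d$.

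\begin{lemma}\label{lem:rule}
Let $\Rbin(M)\le d$, and let $\widehat M_{i,j}=\ip{x_i}{y_j}$ with $x_i,y_j\in\F^d$. Then the matrix $M'$ of some rule satisfies $\dist(\widehat M,M')\le2d\cdot\dist(\widehat M,M)$.
\end{lemma}

\begin{proof}
Take $G,a_i,b_j$ from Lemma~\ref{lem:graph}, and put $u_i=(a_i,x_i)$ and $v_j=(b_j,y_j)$. Let $p(u)=\Pr_j[\ip u{v_j}=1]$. By~\eqref{eq:lift}, $\E_i\,p(u_i)=\dist(\widehat M,M)$. Choose the basis greedily: $e_t$ minimizes $p$ among the vectors outside $\mathrm{span}(e_1,\dots,e_{t-1})$. Then $p(e_t)\le p(u)$ whenever $t\le\mathrm{height}(u)$.

Suppose that $M'_{i,j}\ne\widehat M_{i,j}$. By~\eqref{eq:lift} and the definitions of $f$ and $g$,
$$
\mathrm{height}(u_i)\ge\mathrm{height}(f(x_i),x_i)>\mathrm{depth}(g(y_j),y_j)\ge\mathrm{depth}(v_j).
$$
So $\ip{e_t}{v_j}=1$ for some $t\le\mathrm{height}(u_i)$. For fixed $i$ and uniform $j$, this has probability at most $2d\,p(u_i)$. Now average over $i$.
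\end{proof}

\subsection{The adaptive algorithm}

A {\em core} is a square sub-matrix $P=M[I,J]$, possibly empty, that is invertible over $\F$. A core of order at most $d$ defines vectors $x_i=M[i,J]P^{-1}$ and $y_j=M[I,j]$, which we pad with zeros to length $d$. By the Schur complement formula, adding row $i$ and column $j$ gives a larger core exactly when $M_{i,j}\ne\ip{x_i}{y_j}$ (see~\cite{LWW} and~\cite[Lemma 4]{Par}).

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\textbf{Algorithm 1: Adaptive test of $M$, given $d$ and $\epsilon$.}
\begin{enumerate}
\item Set $T=\lceil72d^2/\epsilon\rceil$ and $q=\lceil48d^2/\epsilon\rceil$. Choose $t\in\{0,\dots,T-1\}$ uniformly.
\item Start with the empty core. Repeat $t$ times: sample a uniform pair $(i,j)$, and add it if this gives a larger core. \textbf{Reject} if the order reaches $d+1$.
\item Sample $q$ new uniform pairs $(i,j)$. For each, query $M[i,J]$, $M[I,j]$ and $M_{i,j}$.
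\item \textbf{Accept} if some rule has $f(x_i)\cdot g(y_j)\ne M_{i,j}$ on at most $\epsilon q/2$ of these pairs. Otherwise \textbf{reject}.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
The algorithm makes at most $(2d+1)(T+q)=O(d^3/\epsilon)$ queries.

Suppose that $\Rbin(M)\le d$. Then Step~2 never rejects. Let $\delta_t$ be the distance between $M$ and the matrix $(\ip{x_i}{y_j})$ after $t$ repetitions. Repetition $t+1$ enlarges the core with probability $\E\delta_t$, so $\sum_{t<T}\E\delta_t\le d$. By Markov's inequality, with probability at least $5/6$ the final core has $\delta_t\le6d/T$. Lemma~\ref{lem:rule} then gives a rule whose matrix is within $(2d+1)6d/T\le\epsilon/4$ of $M$. This rule fails Step~4 with probability at most $e^{-\epsilon q/12}<1/6$.

Suppose that $M$ is $\epsilon$-far from binary rank at most $d$. Whatever the core is, the matrix of every rule has distance at least $\epsilon$ from $M$. Hence Step~4 accepts with probability at most $2^{5d^2}e^{-\epsilon q/8}<1/10$.
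\end{proof}

With $d(n+m)$ more queries we can compute all the vectors $x_i,y_j$, and hence a decomposition of the matrix of the accepted rule. So if $\Rbin(M)\le d$, then $d(n+m)+O(d^3/\epsilon)$ queries yield, with probability at least $2/3$, a binary decomposition of size $d$ of a matrix within $\epsilon$ of $M$. This improves the query bound of~\cite[Theorem 3]{Par} as well.

\section{Testing non-adaptively with one-sided error}

\subsection{Testing the rank over $\F$}

The following lemma is a version of the result of~\cite{BLWZ}, and it uses their staircase of queries. We include a short proof of the form that we need.

\begin{lemma}\label{lem:stairs}
For $0<\delta\le1$, one can choose $O(d^2\log^3(2/\delta)/\delta)$ entries at random and non-adaptively so that the following holds. If $M$ is $\delta$-far from $\Rtwo\le d$, then with probability at least $2/3$ no matrix with $\Rtwo\le d$ agrees with $M$ on these entries.
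\end{lemma}

\begin{proof}
Let $h=\lceil\log(5/\delta)\rceil$ and $w=9(h+1)(d+1)$. Sample a sequence of independent uniform rows and one of columns, and let $I_\alpha$ and $J_\alpha$ be their prefixes of length $w2^\alpha$. Query $P_\alpha=M[I_\alpha,J_{h-\alpha}]$ for $\alpha=0,\dots,h$.

Call row $i$ {\em $\alpha$-spanned} if $M[i,J_{h-\alpha}]=\lambda P_\alpha$ for some $\lambda$, and column $j$ $\alpha$-spanned if $M[I_\alpha,j]=P_\alpha\mu$ for some $\mu$. When both hold, the {\em prediction} $\lambda P_\alpha\mu$ does not depend on the choice of $\lambda,\mu$. Let $\rho_\alpha$ and $\gamma_\alpha$ be the fractions of rows and of columns that are not $\alpha$-spanned. Let $\pi_\alpha$ be the fraction of pairs $(i,j)$ that are both $\alpha$-spanned and whose prediction differs from $M_{i,j}$. If $\Rtwo(P_\alpha)>d$, set all three to $0$.

In a matrix of rank at most $d+1$, at most $d+1$ rows lie outside the span of the other rows, and the same holds for columns. Append a random row, a random column, or both, to $P_\alpha$. A wrong prediction raises the rank by one, and puts both the new row and the new column outside the span of the others. By symmetry among the sampled indices,
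$$
\E\rho_\alpha\le\frac{d+1}{w2^\alpha},\qquad
\E\gamma_\alpha\le\frac{d+1}{w2^{h-\alpha}},\qquad
\E\pi_\alpha\le\frac{(d+1)^2}{w^22^h}.
$$
Hence with probability at least $2/3$,
\begin{equation}\label{eq:psi}
\sum_\alpha\bigl(2^\alpha\rho_\alpha+2^{h-\alpha}\gamma_\alpha+2^h\pi_\alpha\bigr)<1.
\end{equation}

Assume~\eqref{eq:psi}, and let $M'$ with $\Rtwo(M')\le d$ agree with the queries. Let $\alpha(i)$ be the least $\alpha$ for which row $i$ is $\alpha$-spanned, with coefficients $\lambda_i$. Let $\beta(j)$ be the largest $\alpha$ for which column $j$ is $\alpha$-spanned, with coefficients $\mu_j$. If there is no such $\alpha$, put $\alpha(i)=h+1$ or $\beta(j)=-1$, with zero coefficients. Pad the coefficients with zeros and let $\widehat M_{i,j}=\lambda_iM'[I_h,J_h]\mu_j$. Then $\Rtwo(\widehat M)\le d$.

If $\alpha=\alpha(i)\le\beta(j)$, then column $j$ is also $\alpha$-spanned by $\mu_j$, and $\widehat M_{i,j}$ is the prediction of $P_\alpha$. If $\alpha=\alpha(i)>\beta(j)$, then row $i$ is not $(\alpha-1)$-spanned and column $j$ is not $\alpha$-spanned, where we omit a condition whose index is out of range. Therefore, by~\eqref{eq:psi},
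$$
\dist(M,\widehat M)\le\sum_\alpha\pi_\alpha+\gamma_0+\rho_h+\sum_{\alpha=1}^h\rho_{\alpha-1}\gamma_\alpha<5\cdot2^{-h}\le\delta,
$$
so $M$ is not $\delta$-far.
\end{proof}

\subsection{Sketching the cost of a row}

For a graph $G$ on $[d]$ and a measure $\nu$ on $\F^{2d}$ of total mass at most $1$, define
$$
\cost_{G,\nu}(x)=\min_{a\in\cA_G}\nu\{v:\ip{(a,x)}v=1\}.
$$
By~\eqref{eq:lift}, this is the error of the best choice of $a$ for a row, when $\nu$ describes weighted columns whose vectors $b$ are already chosen. We describe all these functions approximately with $O(d^2)$ bits, using the Hamming sketch of Kushilevitz, Ostrovsky and Rabani~\cite{KOR}. Enumerating sketches is a familiar idea in low rank approximation; see~\cite{BBB}.

\begin{lemma}\label{lem:sketch}
There is a family $\mathcal S$ of at most $2^{201d^2}$ subsets of $\F^d$ such that for all $G,\nu$ and every integer $k\ge1$, some $S\in\mathcal S$ satisfies
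$\{\cost_{G,\nu}\ge\frac1k\}\subseteq S\subseteq\{\cost_{G,\nu}>\frac1{5k}\}$.
\end{lemma}

\begin{proof}
For a graph $G$ and vectors $z_1,\dots,z_{100d}\in\F^{2d}$, put in $\mathcal S$ the set of all $x$ such that every $a\in\cA_G$ has $\ip{(a,x)}{z_t}=1$ for more than $20d$ indices $t$.

Make $\nu$ a distribution by adding mass at $0$, and let $p(u)=\nu\{v:\ip uv=1\}$. Let $z$ be the sum of a uniformly random subset of $k$ independent samples from $\nu$. Then $\Pr[\ip uz=1]=\frac12(1-(1-p(u))^k)$. This exceeds $0.3$ if $p(u)\ge1/k$, and is at most $0.1$ if $p(u)\le1/(5k)$. Take $100d$ independent copies of $z$. By Hoeffding's inequality, the count for such a vector $u$ is on the wrong side of $20d$ with probability at most $e^{-2d}$. As $2^{2d}e^{-2d}<1$, some choice works for all $u$.
\end{proof}

Let $K=600d^2$. For $\alpha\in[L]$, let $R_\alpha$ be a list of $K2^\alpha$ independent uniform rows. Different places in the lists are treated as different rows. Choose $K$ places in each $R_\alpha$ and give each of them weight $1/|R_\alpha|$. Let $\Lambda_R$ be the convex hull of the measures obtained in this way. They all have mass less than $1$.

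\begin{lemma}\label{lem:dominate}
Fix $x_1,\dots,x_n\in\F^d$. With probability at least $0.99$, for all $G$ and $\nu$,
$$
\E_{i\in[n]}\,\cost_{G,\nu}(x_i)\le2^{2-L}+40\max_{\mu\in\Lambda_R}\sum_i\mu_i\,\cost_{G,\nu}(x_i).
$$
\end{lemma}

\begin{proof}
For $S\in\mathcal S$ with $\Pr_i[x_i\in S]\ge2^{1-L}$, let $\alpha\in[L]$ satisfy $2^{1-\alpha}\le\Pr_i[x_i\in S]<2^{2-\alpha}$. Except with probability $e^{-K/4}$, at least $K$ rows of $R_\alpha$ have $x_i\in S$. With probability at least $0.99$ this holds for all such $S$.

Now fix $G,\nu$, and let $\tau_\alpha$ be the $K$'th largest cost in $R_\alpha$. For $\theta\in\{1,\frac12,\frac14,\dots\}$, Lemma~\ref{lem:sketch} with $k=1/\theta$ gives
$$
\Pr_i[\cost_{G,\nu}(x_i)\ge\theta]\le2^{1-L}+\sum_{\alpha:\,\theta<5\tau_\alpha}2^{2-\alpha}.
$$
Multiply by $\theta$ and sum over $\theta$. The left side becomes at least the expected cost, and the right side at most $2^{2-L}+40\sum_\alpha2^{-\alpha}\tau_\alpha$. Choosing the $K$ costliest places of each list shows that the last sum is at most the maximum in the statement.
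\end{proof}

\subsection{The non-adaptive algorithm}

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\textbf{Algorithm 2: Non-adaptive test of $M$, given $d$ and $\epsilon$.}
\begin{enumerate}
\item Set $L=\lceil\log(400/\epsilon)\rceil$, $\delta=\epsilon/(4\cdot10^5L^2)$ and $q=\lceil3K(d+L)/\delta\rceil$.
\item Query the entries given by Lemma~\ref{lem:stairs} for this $\delta$.
\item For $\alpha\in[L]$, sample a list $R_\alpha$ of $K2^\alpha$ rows and a list $C_\alpha$ of $K2^\alpha$ columns.
\item For all $\alpha,\beta\in[L]$, query $q$ independent uniform positions of $R_\alpha\times C_\beta$.
\item \textbf{Accept} if some matrix of binary rank at most $d$ agrees with all the answers. Otherwise \textbf{reject}.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:nonadaptive}]
The algorithm is non-adaptive, has one-sided error, and makes $O(d^2(d+L)L^4/\epsilon)$ queries. Let $M$ be $\epsilon$-far from binary rank at most $d$. If $M$ is $\delta$-far from $\Rtwo\le d$, we are done by Lemma~\ref{lem:stairs}. Otherwise fix a matrix $\widehat M_{i,j}=\ip{x_i}{y_j}$, with $x_i,y_j\in\F^d$ and $\dist(M,\widehat M)<\delta$. Define $\Lambda_C$ for the columns as $\Lambda_R$ was defined for the rows. With probability at least $0.96$ the following all hold.
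\begin{enumerate}
\item[(i)] The conclusion of Lemma~\ref{lem:dominate} holds for the rows and for the columns.
\item[(ii)] The fraction of positions of $R_\alpha\times C_\beta$ with $M_{i,j}\ne\widehat M_{i,j}$, summed over $\alpha,\beta$, is at most $100L^2\delta$.
\item[(iii)] For all $\alpha,\beta$, all $K$-subsets $R'\subseteq R_\alpha$ and $C'\subseteq C_\beta$, and all choices of $a_i,b_j\in\{0,1\}^d$ on them, if more than $\delta|R_\alpha||C_\beta|$ positions of $R'\times C'$ have $a_i\cdot b_j\ne M_{i,j}$, then one of these positions is queried.
\end{enumerate}
Here (ii) is Markov's inequality. In (iii) there are at most $L^2(e2^L)^{2K}2^{2dK}\le e^{2K(d+L)}$ choices, and each fails with probability at most $e^{-\delta q}$.

Assume (i)--(iii), and suppose that the algorithm accepts. Take $G,a_i,b_j$ from Lemma~\ref{lem:graph} for a matrix that agrees with the answers. Put $\eta=101L^2\delta$. By (ii) and (iii),
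\begin{equation}\label{eq:sample}
\sum_{i,j}\mu_i\lambda_j\,\mathbf 1[a_i\cdot b_j\ne\widehat M_{i,j}]\le\eta
\end{equation}
for the measures that generate $\Lambda_R$ and $\Lambda_C$, and hence for all $\mu\in\Lambda_R$ and $\lambda\in\Lambda_C$.

We first extend to all rows. Fix $\lambda\in\Lambda_C$, and let $\nu$ be its image under $j\mapsto(b_j,y_j)$. By~\eqref{eq:lift} and~\eqref{eq:sample}, the maximum in Lemma~\ref{lem:dominate} is at most $\eta$. So there is a map $f:[n]\to\cA_G$ with
$$
\sum_j\lambda_j\Pr_{i\in[n]}[f(i)\cdot b_j\ne\widehat M_{i,j}]\le\eta':=2^{2-L}+40\eta.
$$
By the minimax theorem, there is one distribution on maps $f$ for which this inequality holds in expectation for every $\lambda\in\Lambda_C$.

We next extend to all columns. Let $\nu'$ be the distribution of $(f(i),x_i)$ for such a random $f$ and a uniform $i$. Apply Lemma~\ref{lem:dominate} to the columns, with $\nu'$ and the complement of $G$. The maximum is now at most $\eta'$. So there is a map $g:[m]\to\cB_G$ with
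$$
\Pr_{f,i,j}[f(i)\cdot g(j)\ne\widehat M_{i,j}]\le2^{2-L}+40\eta'.
$$
Fix the best $f$. The matrix $(f(i)\cdot g(j))$ has binary rank at most $d$, and its distance from $M$ is at most $\delta+164\cdot2^{-L}+1600\eta<\epsilon$. This is a contradiction.
\end{proof}

\section{Hiding a table in a matrix}

This section contains the parts of the lower bound that are common to (a) and (b). From now on $d$ is sufficiently large.

We regard a row as a subset of the set $\Omega$ of columns. A {\em dictionary} $\cD$ is a family of at most $d$ nonempty subsets of $\Omega$, and a {\em packing} is a subfamily of pairwise disjoint sets. The {\em errors} of a packing on a row are the columns in the symmetric difference of the row and the union of the packing. The {\em error} of $\cD$ on the row is the least number of errors of any packing. Viewing the rows of $B$ in a decomposition as a dictionary, we see that the distance of a matrix from binary rank at most $d$ is the minimum over $\cD$ of the average error on its rows, divided by $|\Omega|$.

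\subsection{Secrets}

We need good low density parity check codes~\cite{Gal,SS}. There are constants $c_0>0$ and $D_0$ such that for every large even $\kappa$ there is a $\frac\kappa2\times\kappa$ matrix $H$ over $\F$ with the following properties. Every row and column has at most $D_0$ ones, and every nonzero $v$ with $Hv=0$ has weight greater than $c_0\kappa$. Let $C$ be the row space of $H$. Then:
\begin{enumerate}
\item[(P1)] Any $\lfloor c_0\kappa\rfloor$ coordinates of a uniform vector in a coset of $C$ are uniform and independent.
\item[(P2)] A uniform vector in $\F^\kappa$ is within Hamming distance $\kappa/10$ of $C$ with probability at most $2^{-\kappa/40}$.
\end{enumerate}
The second property follows from $|C|\le2^{\kappa/2}$ and the entropy bound on the size of a Hamming ball. Large dual distance is a standard source of testing lower bounds~\cite{BHR}. Its use for hiding a secret that a proof of proximity can still verify is close in spirit to~\cite{BFLR}.

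We always have $\kappa\ge\sqrt d$. By (P2), a random choice gives a linear map $\phi$ from strings of $O(\log d)$ bits to $\F^\kappa$ such that the cosets $\phi(\sigma)+C$ of distinct strings are at distance greater than $\kappa/10$. Fix such a map.

A {\em table} is a matrix $X\in\F^{r\times\kappa}$ with $r\le d$, and its rows $X_s$ are called {\em records}. The table is {\em legal} if all records lie in $C$, and {\em far} if all are at distance greater than $\kappa/10$ from $C$. Let $\ell$ be a constant. A {\em secret} is either the symbol {\em blank} or a tuple $(s,k_1,\dots,k_\ell,b_1,\dots,b_\ell)\in[r]\times[\kappa]^\ell\times\F^\ell$. A {\em probe} of $X$ is such a tuple with $b_t=X_{s,k_t}$ for all $t$. In a {\em random} probe, $s$ and the $k_t$ are independent and uniform.

\begin{definition}
A {\em scheme with tolerance $\zeta\le1$} consists of a set $\Omega$ of $O(d)$ columns, a distribution of {\em frame rows}, and for each secret a distribution of {\em test rows}. These do not depend on the table, and they must satisfy:
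\begin{description}
\item[Hiding.] Any $\lfloor c_0\kappa\rfloor$ entries of a test row have the same joint distribution for all secrets.
\item[Completeness.] If $X$ is legal, some dictionary has no error on any frame row, or on any test row whose secret is blank or a probe of $X$.
\item[Soundness.] If $X$ is far, every dictionary has expected error at least $\zeta d$ on a frame row, or at least $c_1d$ on a test row of a random probe of $X$. Here $c_1>0$ is a constant.
\end{description}
\end{definition}

\begin{lemma}\label{lem:scheme}
Given a scheme with tolerance $\zeta$, and $\epsilon$ below a small enough constant times $\zeta$, every testing algorithm makes $\Omega(r\kappa^2/\epsilon)$ queries.
\end{lemma}

\begin{proof}
Let $\theta=4\epsilon|\Omega|/(c_1d)$. Then $\theta=O(\epsilon)$, and we may assume that $\theta\le1$. Given $X$, draw $n$ rows independently. Each is a frame row with probability $1/2$, a test row of a random probe with probability $\theta/2$, and otherwise a test row of the blank secret.

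In the YES distribution the records are independent and uniform in $C$, so the binary rank is at most $d$. In the NO distribution they are independent and uniform in $\F^\kappa$, so by (P2) the table is far with probability $1-o(1)$. Every dictionary then has expected error at least $\min(\zeta d/2,\theta c_1d/2)\ge2\epsilon|\Omega|$ on a row. There are at most $2^{d|\Omega|}$ dictionaries. So for a suitable $n=O(d^2/\epsilon)$, Chernoff's bound shows that the matrix is $\epsilon$-far with probability $1-o(1)$.

Let $\tau=\lfloor c_0\kappa\rfloor$, and consider an algorithm with $q\le c_0\tau r\kappa/(2\ell\theta)$ queries. By the hiding property, the first $\tau$ queries to a test row can be answered before its secret is chosen, even if they are adaptive. We choose the secret only at the next query to this row, and then complete the row conditionally on the secret and the earlier answers. At most $q/\tau$ secrets are ever chosen. Thus the view of the algorithm can be generated, in the same way for both distributions, from a list of $\lfloor q/\tau\rfloor$ independent secrets, each a random probe with probability $\theta$ and blank otherwise.

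The expected number of probes of a given record in this list is at most $c_0\kappa/(2\ell)$. So with probability $1-re^{-\Omega(\kappa)}=1-o(1)$, no record has more than $c_0\kappa$ of its positions probed. Given such positions, (P1) shows that the probed bits are uniform in both distributions. The two views are therefore at statistical distance $o(1)$, and the algorithm is not a testing algorithm.
\end{proof}

\subsection{Gates and tiles}

Fix a constant prime $S$. A {\em gate} has between $1$ and $S/2$ {\em options}, and each option has a set of columns called its {\em payload}. Each gate also owns $S^2$ further columns, which lie in no payload and which we identify with the plane $\mathbb F_S^2$. Assign distinct slopes to the options. The {\em tiles} of an option are the $S$ lines of its slope, with the payload added to the line through the origin.

Lines of different slopes meet. Therefore, if the tiles of a packing cover the plane of a gate, the packing contains all tiles of one option and no other tile of that gate. We then say that it {\em runs} this option. The columns of the plane do not reveal which option is run.

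A {\em system} is a set of constraints on binary variables, in which each constraint has $O(1)$ variables and each variable occurs in $O(1)$ constraints. We represent each constraint by a gate whose options are its satisfying assignments, taking $S$ large enough. For each variable $v$ and each pair $u<u'$ of constraints containing it, add two {\em links}, the columns $(v,u,u',0)$ and $(v,u,u',1)$. An option of $u$ with $v=b$ has $(v,u,u',b)$ in its payload, and an option of $u'$ with $v=b$ has $(v,u,u',1-b)$. Thus options run by the same packing agree on their shared variables. Conversely, the options given by a satisfying assignment cover every link exactly once.

Let $\cT$ be the set of all tiles, and let $\Delta$ be the largest number of tiles that contain one column. We shall take $r\equiv d\pmod S$ and build at most $d-r$ tiles. We then add {\em idle} gates, with one option and an empty payload, until
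$$
|\cT|=d-r.
$$
A member of a dictionary $\cD$ is {\em local} if it is contained in a tile, and {\em anchored} if it also meets the line of that tile. A tile is {\em covered} if it is the union of the members of $\cD$ that it contains.

\begin{lemma}\label{lem:charge}
Suppose that $t$ tiles are covered and that $t'$ of them are not members of $\cD$. Then $\cD$ has at least $t$ anchored members and at least $t+t'/\Delta$ local members.
\end{lemma}

\begin{proof}
Let each local member divide one unit of charge equally among the tiles that contain it. Consider a covered tile. If some member inside it contains two points of its line, that member lies in no other tile and gives it charge $1$. If moreover the tile is not in $\cD$, another member gives it at least $1/\Delta$. If no member inside it contains two points of its line, then there are at least $S$ anchored members inside it. Each lies in at most $S/2$ tiles, so together they give it at least $2$.
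\end{proof}

\section{Proof of Theorem~\ref{thm:lower}(a)}

We build a scheme with $\ell=1$, $\kappa=\Theta(d)$, $r=\Theta(d)$ and tolerance $1/(2d^2)$. Part (a) then follows from Lemma~\ref{lem:scheme}. There will be $O(\kappa)$ tiles and columns before idle gates are added. So we can take $\kappa$ to be an even number close to a small constant times $d$, and $r\in[c_0\kappa/2,\,c_0\kappa/2+S]$.

\subsection{The construction}

A {\em bank} is a copy of the system with variables $w\in\F^{\kappa/2}$ and $y,z\in\F^\kappa$, and constraints $y_k+z_k=(wH)_k$ for $k\in[\kappa]$. Constraint $k$ has two {\em input ports} and two {\em output ports}. These are columns, and each pair is labeled $(k,0),(k,1)$. The payload of an option also contains the input port $(k,y_k)$ and the output port $(k,1-z_k)$.

Let $[z]$ be the set of output ports $(k,z_k)$. Let $\Gamma(y)$ consist of all planes, links and output ports of the bank, together with the input ports $(k,y_k)$. If $y+z\in C$, then $\Gamma(y)\setminus[z]$ is a disjoint union of tiles.

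\begin{lemma}\label{lem:bank}
Suppose that the members of a packing which meet a bank are tiles of that bank and at most one more set, whose intersection with the bank has the form $[z]$. Suppose that within the bank the packing has at most $\kappa/10$ errors on $\Gamma(y)$. Then the additional set is present, and $y+z$ is within distance $\kappa/10$ of $C$.
\end{lemma}

\begin{proof}
A packing contains at most one line through the origin of each plane. Hence the tiles cover at most $\kappa$ of the $2\kappa$ output ports, and the additional set is present. If there is no error in the plane or the ports of constraint $k$, the packing runs an option of $k$ with the values $y_k$ and $z_k$. These options agree on their shared variables. So some $w$ satisfies $(wH)_k=y_k+z_k$ for all such $k$.
\end{proof}

We use three banks, indicated by subscripts, and let $O_3$ be the set of output ports of bank~3. For $s\in[r]$, use (P1) to choose $v_s\in\phi(s)+C$ whose first $r+1$ coordinates form the $s$'th unit vector. The output port $(s,1)$ of bank~1, called the {\em marker} of $s$, then lies in $[v_s]_1$ and in no other $[v_{s'}]_1$. For each $\iota\in([\kappa]\times\F)\cup\{\text{blank}\}$, choose $v'_\iota\in\phi(\iota)+C$ with first coordinate $0$. Any two of the sets $[v_s]_1$ intersect, and so do any two of the sets $[v'_\iota]_2$.

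There are two more kinds of gates. Each has one option with an empty payload and one other option.
\begin{itemize}
\item For each $\iota$ there is a {\em reader}. Its nonempty payload is $[v'_\iota]_2$, together with the port $(k,1-b)\in O_3$ if $\iota=(k,b)$.
\item For each port in $O_3$ there is a {\em filler}. Its nonempty payload is that port.
\end{itemize}
A frame row is chosen uniformly from the tiles and the $2r$ rows
$$
F_s=[v_s]_1\cup\Gamma_3(0),\qquad F'_s=[v_s]_1\cup O_3\cup(\text{planes of all fillers}).
$$
For the secret $(s,k,b)$ put $\iota=(k,b)$. For the blank secret put $s=1$ and $\iota=\text{blank}$. The test row is
$$
\Gamma_1(y)\cup\Gamma_2(y')\cup O_3\cup(\text{planes of all readers and fillers}),
$$
where $y\in v_s+C$ and $y'\in v'_\iota+C$ are independent and uniform.

\subsection{Correctness}

{\bf Hiding.} Each entry of a test row depends on at most one coordinate of $y$ or $y'$, so (P1) applies.

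\medskip\noindent{\bf Completeness.} Use the tiles and the $r$ sets $[v_s]_1\cup[X_s]_3$. Every frame row is a disjoint union of these sets. For a test row, take the set of record $s$, and run the nonempty option of reader $\iota$ and the empty options of the other readers. The record and the reader are disjoint, because for a probe $b=X_{s,k}$. The tiles of banks 1 and 2 and the fillers cover the rest.

\medskip\noindent{\bf Soundness.} There are at most $2d$ frame rows. So a dictionary whose expected error on them is below $1/(2d)$ has no error on any of them. Such dictionaries have a very restricted form.

\begin{lemma}\label{lem:exact}
A dictionary $\cD$ with no error on any frame row consists of the tiles and of sets $R_s=[v_s]_1\cup[x_s]_3$, for $s\in[r]$, with $x_s\in C$.
\end{lemma}

\begin{proof}
All tiles are covered, so by Lemma~\ref{lem:charge} there are at least $|\cT|$ anchored members. Let $R_s\subseteq F'_s$ be a member containing the marker of $s$. These $r$ members are distinct. An anchored member that contains a port of bank~1 also meets a plane of bank~1, and so lies in neither $F_s$ nor $F'_s$. Hence the $R_s$ are not anchored, and since $d=|\cT|+r$, all other members are anchored.

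It follows that $R_s$ is the only member that can cover a column of $[v_s]_1$ in an exact packing of $F_s$ or $F'_s$. Thus
$$
[v_s]_1\subseteq R_s\subseteq F_s\cap F'_s=[v_s]_1\cup O_3.
$$
A tile contains at most one output port of bank~1, so $R_s$ is not local. There are therefore only $|\cT|$ local members, and by Lemma~\ref{lem:charge} they are exactly the tiles.

Finally, $F_s\setminus R_s$ is a disjoint union of tiles of bank~3, which cover all its planes. They run consistent options with $y=0$, and so with $z\in C$. The output ports that they leave to $R_s$ form $[z]_3$.
\end{proof}

Consider such a dictionary, and a packing with at most $\kappa/10$ errors on a test row of a probe $(s,k,b)$. The packing contains at most one set $R_{s'}$ and at most one nonempty reader payload. By Lemma~\ref{lem:bank} and the distance between the cosets, it contains $R_s$ and the payload of reader $(k,b)$. These are disjoint, so $x_s$ has the value $b=X_{s,k}$ in coordinate $k$. If $X$ is far, this fails for a random probe with probability at least $1/10$. The expected error is therefore at least $\kappa/100$, which proves soundness and part (a). \qed

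\section{Proof of Theorem~\ref{thm:lower}(b)}

For constant $\epsilon$, a dictionary can afford to alter a constant fraction of the tiles. In particular, it can remove the single port on which a reader relies. We therefore replace the readers by a probabilistically checkable proof of proximity. We use the following result of Ben-Sasson and Sudan~\cite{BS} and Dinur~\cite{Din}; see also Mie~\cite{Mie}.

\begin{theorem}\label{thm:pcpp}
For every $\rho>0$ there is a constant $c_\rho$ with the following property. For every Boolean circuit of size $t\ge2$, inputs included, there is a list of $O(t\log^{c_\rho}t)$ checks. Each check is a predicate of at most $c_\rho$ bits of the input and of an auxiliary proof string. Every accepted input has a proof that passes all checks. If an input differs from every accepted input in at least a $\rho$ fraction of its bits, then every proof fails at least half of the checks.
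\end{theorem}

We build a scheme with constant tolerance, $r=\Theta(d)$ and $\kappa=d/\mathrm{polylog}\,d$. Part (b) then follows from Lemma~\ref{lem:scheme}. Fix the constants
$$
\gamma=\tfrac1{100},\qquad h=1600,\qquad\eta=\tfrac1{20h},\qquad Q=2^{300},\qquad\ell=50.
$$
Let $N=\Theta(d)$ and $\kappa$ be powers of two such that $R=N/\kappa$ divides $\kappa$. Let $r\in[\delta N,\delta N+S]$, for a small constant $\delta>0$. The constant $\delta$ is chosen after the gates are fixed, and {\em constants in expressions of the form $O(r)$ do not depend on $\delta$}.

\subsection{Encoding the records}

We encode each record as a set, in such a way that $2r$ sets cannot be combined into many different encodings.

Identify $\{0,\dots,Q-1\}$ with $\F^{300}$. There is a linear map $E:\F^\kappa\to\{0,\dots,Q-1\}^\kappa$, computed by a circuit of size $\kappa\,\mathrm{polylog}\,\kappa$, such that distinct inputs give words that agree in at most $\gamma\kappa$ positions. Indeed, a random Toeplitz matrix maps each nonzero vector to a uniform vector, so it fails with probability at most $2^\kappa\cdot2^\kappa Q^{-\gamma\kappa}<1$. It can be applied by fast polynomial multiplication.

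Let $p\in[N,2N]$ be a prime, and for an integer $t$ let $\mathrm{dig}(t)=\lfloor Q(t\bmod p)/p\rfloor$. Let $\Sigma=\{0,\dots,Q-1\}^3$. For $s\in[r]$, $x\in\F^\kappa$ and $0\le k<N$, write $k'=k\bmod\kappa$ and define
$$
z_{s,x}(k)=\bigl(E(x)_{k'},\ \mathrm{dig}(sk'),\ \mathrm{dig}(s(k-k'))\bigr)\in\Sigma,\qquad
Z_{s,x}=\{(k,z_{s,x}(k)):0\le k<N\}.
$$
The first two components depend on $k$ only through $k'$, and the third only through $\lfloor k/R\rfloor$. So $z_{s,x}$ can be read from a {\em short form} of $900\kappa$ bits, in which each bit is used by exactly $R$ positions $k$.

A nonempty set $P\subseteq\{0,\dots,N-1\}\times\Sigma$ {\em fits} $(s,x)$ if $|P\setminus Z_{s,x}|\le\eta|P|$.

\begin{lemma}\label{lem:fit}
Let $U$ be the set of all $s$ such that $P$ fits $(s,x)$ for some $x$. Then $(|U|-1)|P|\le\gamma N$. If $|P|>2\gamma N$, then $P$ fits at most one pair.
\end{lemma}

\begin{proof}
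We may assume that $P$ fits some pair $(s_0,x_0)$. Let $B$ be the set of positions of $P\cap Z_{s_0,x_0}$, so $|B|\ge|P|/2$. The last two components of $z_{s,x}(k)$ confine $sk/p$ modulo $1$ to an interval of length $2/Q$. Write $\|\cdot\|$ for the distance to the nearest integer. For each $s\in U$, all but $2\eta|B|$ of the positions $k\in B$ then satisfy $\|(s-s_0)k/p\|\le2/Q$.

Let $V\subseteq\mathbb Z_p$ be the $h$-fold sumset of $U-s_0$. For $t\in V$, all but $2h\eta|B|=|B|/10$ of the positions $k\in B$ satisfy $\|tk/p\|\le2h/Q\le1/10$. Hence $|\sum_{k\in B}e^{2\pi\mathrm itk/p}|\ge|B|/2$. Parseval's identity gives $|V||B|\le4p$.

For small $\delta$ we have $hr\le p$, and the Cauchy--Davenport theorem gives $|V|\ge h(|U|-1)$. Therefore $(|U|-1)|P|\le8p/h\le\gamma N$.

If $|P|>2\gamma N$, it follows that $|U|=1$. If $P$ fits both $(s,x)$ and $(s,x')$, then $Z_{s,x}$ and $Z_{s,x'}$ share at least $(1-2\eta)|P|>\gamma N$ elements, so $x=x'$.
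\end{proof}

Say that $x$ {\em matches} the secret $\sigma=(s,k_1,\dots,k_\ell,b_1,\dots,b_\ell)$ if $x\in C$ and $x_{k_t}=b_t$ for all $t$. Let $\mathrm{val}(P,\sigma)$ be the maximum of $0$ and of the numbers
$$
|P\cap Z_{s,x}|-|P\setminus Z_{s,x}|/\eta
$$
over all $x$ that match $\sigma$. Such a number is positive only if $P$ fits $(s,x)$. We claim that if $\sigma$ is a random probe of a far table, then for every $P$,
\begin{equation}\label{eq:val}
\E\,\mathrm{val}(P,\sigma)\le3\gamma N/r.
\end{equation}
If $|P|\le2\gamma N$, the expectation is at most $|U||P|/r\le3\gamma N/r$. Otherwise only one pair $(s,x)$ can contribute. It contributes at most $N$, with probability at most $0.9^\ell/r\le\gamma/r$.

\subsection{The construction}

Call a string $(y,u,\sigma,w,w')$ {\em valid} if $\sigma$ is a secret, $y=\phi(\sigma)+wH$, the vector $x=w'H$ matches $\sigma$, and $u$ is the short form of $z_{s,x}$. For the blank secret we take $s=1$ and allow any $x\in C$. These strings have at most $903\kappa$ bits, and a circuit of size $\kappa\,\mathrm{polylog}\,d$ recognizes them. Apply Theorem~\ref{thm:pcpp} with
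$$
\rho=\eta/(4\cdot903\,|\Sigma|).
$$
For a suitable $\kappa=N/\mathrm{polylog}\,N$ there are at most $N$ checks. Consider the following {\em original constraints} on the input and the proof.
\begin{itemize}
\item The checks, each repeated equally often, so that their total number is between $N/2$ and $N$.
\item For each $0\le k<N$, an {\em input constraint}, which reads coordinate $k\bmod\kappa$ of $y$.
\item For each $0\le k<N$, an {\em output constraint}, which reads from $u$ the symbol at position $k$.
\end{itemize}
Constraints of the last two kinds are satisfied by every assignment.

We turn this into a system by the expander replacement of Papadimitriou and Yannakakis~\cite{PY}. Each occurrence of a variable gets its own copy. The copies of each variable are joined by equality constraints along a graph of bounded degree, in which every set of at most half of the vertices has at least as many outgoing edges as vertices. If an assignment violates $e$ equalities, then at most $e$ copies differ from the majority value of their variable. The system has $O(N)$ constraints.

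Give each constraint two {\em twin} gates, with the same options and payloads but different planes. Input constraint $k$ has input ports $(k,0),(k,1)$, and an option that reads $b$ has the port $(k,b)$ in its payload. Output constraint $k$ has output ports $\{k\}\times\Sigma$, and an option that reads $\alpha$ has all of them except $(k,\alpha)$ in its payload. We regard $Z_{s,x}$ as a set of output ports.

There are $O(N)$ tiles, so we can choose $N=\Theta(d)$ with at most $d/2$ tiles before idle gates are added. Both $\Delta$ and the largest size $S'$ of a tile are constants independent of $\delta$.

The test row of a secret $\sigma$ contains all links and all output ports. It contains the input ports $(k,y_{k\bmod\kappa})$ for a uniform $y\in\phi(\sigma)+C$. For each constraint it also contains the plane of one twin, chosen uniformly and independently.

To draw a frame row, select each tile independently with a small constant probability $\xi$, chosen below. {\em Retain} the selected tiles that meet no other selected tile, and take their union.

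Hiding follows from (P1). For completeness, use the tiles and the sets $Z_{s,X_s}$. A test row is the disjoint union of $Z_{s,X_s}$ and the tiles of the options given by a valid string and its proof. It remains to prove soundness.

\subsection{Soundness}

\begin{lemma}\label{lem:approx}
Let $\xi$ be a small enough constant, depending on $\delta$. If $\cD$ has expected error at most $\xi r/4$ on a frame row, then it has at most $2r$ members that are not local, and $O(r)$ members that are not tiles.
\end{lemma}

\begin{proof}
We first show that at most $r$ tiles are not covered. In each such tile $T$, choose a column $\omega_T$ that lies in no member of $\cD$ contained in $T$. Fix a frame row $Y$ and an optimal packing for it. For $P\in\cD$, let $n_P$ be the number of retained tiles that meet $P$. Call $P$ {\em lucky} if $n_P\ge2$ and $|P|\le(S'+1)n_P$.

The columns $\omega_T$ of the retained uncovered tiles are distinct and lie in $Y$. Each is either an error or lies in a member $P$ of the packing, and $P$ contains at most $n_P$ of them. If $P$ is not lucky, it contains at most $|P\setminus Y|$ of them. Indeed, if $n_P=1$ and $\omega_T\in P$, then $P\cap Y\subseteq T$ while $P\not\subseteq T$. If $|P|>(S'+1)n_P$, then $|P\setminus Y|\ge|P|-S'n_P>n_P$.

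The sets $P\setminus Y$ are disjoint and consist of errors. So the number of retained uncovered tiles is at most the error plus $\sum_{P\text{ lucky}}n_P$. At most $\Delta|P|$ tiles meet $P$, and thus for small $\xi$,
$$
\E\bigl[n_P\mathbf 1[P\text{ lucky}]\bigr]
\le\sum_{\substack{t\ge2\\(S'+1)t\ge|P|}}t\binom{\Delta|P|}t\xi^t
\le\sum_{t\ge2}t\bigl(e\Delta(S'+1)\xi\bigr)^t=O(\xi^2).
$$
Each tile is retained with probability at least $\xi(1-S'\Delta\xi)\ge\xi/2$. The number of uncovered tiles is therefore at most $r/2+O(d\xi)$, which is at most $r$ for small $\xi$.

By Lemma~\ref{lem:charge}, at least $|\cT|-r=d-2r$ members are local, and at most $2\Delta r$ covered tiles are missing from $\cD$. Hence at most $(2\Delta+2)r$ members are not tiles.
\end{proof}

Let $\cD$ be as in Lemma~\ref{lem:approx}, and let $\cF$ be the family of its members that are not local. Let $X$ be far. The next lemma shows that the expected error of $\cD$ on a test row of a random probe is at least $r/2$. This gives soundness with the constant tolerance $\xi r/(4d)$.

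\begin{lemma}
For small enough $\delta$, the error of $\cD$ on a test row of a random probe $\sigma$ of $X$ exceeds $r$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
Suppose that a packing has at most $r$ errors. Remove its local members that are not tiles. There are $O(r)$ of them, each of size at most $S'$. What remains is a packing of tiles and members of $\cF$ with at most $c_2r$ errors, for a constant $c_2\ge8$ independent of $\delta$. Let $F$ be the union of the members of $\cF$ in this packing.

\medskip\noindent{\em The set $F$ meets few planes.}
Consider a fixed union of members of $\cF$ that meets the planes of more than $4c_2r$ constraints. For each of these constraints independently, with probability at least $1/2$ the union meets a plane that is absent from the row. So it creates more than $c_2r$ errors, except with probability $e^{-c_2r/2}\le e^{-4r}$. There are at most $2^{2r}$ unions. Outside an event of probability $o(1)$, the set $F$ therefore meets the planes of $O(r)$ constraints. Assume that this holds.

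\medskip\noindent{\em The packing determines a valid string.}
Call a constraint {\em good} if $F$ avoids both its planes and there is no error in its planes or ports. All but $O(r)$ constraints are good. For a good constraint, the packing runs one option of the chosen twin and contains no tile of the other twin. These options agree on their shared variables. They therefore extend to an assignment of the copies that violates $O(r)$ constraints.

Take majority values to get an input string $W$ and a proof. Call an original constraint {\em faithful} if it is good and reads only majority values. All but $O(r)$ original constraints are faithful. For small $\delta$, fewer than half of the checks fail. So $W$ differs in at most $903\rho\kappa$ bits from a valid string $(y^*,u^*,\sigma^*,w,w')$. Put $x=w'H$.

\medskip\noindent{\em The secret is $\sigma$.}
A faithful input constraint reads the value that the row shows on its ports. If $W$ differs from $y$ in some coordinate, then none of the $R$ constraints that read this coordinate is faithful. Thus $y$ and $y^*$ differ in at most $O(r)/R+903\rho\kappa$ coordinates, which is at most $\kappa/10$ for small $\delta$. By the choice of $\phi$ we get $\sigma^*=\sigma$. Hence $x$ matches $\sigma$, and $u^*$ is the short form of $z_{s,x}$, where $s$ is the record of $\sigma$.

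\medskip\noindent{\em The set $F$ is close to $Z_{s,x}$.}
For a set $P$, write $P^\circ$ for its set of output ports. If output constraint $k$ is faithful and reads $\alpha$, then its tiles cover all its ports except $(k,\alpha)$. So $F$ contains this port and no other port of $k$. Each bit in which $W$ differs from $u^*$ affects $R$ positions. Therefore, for small $\delta$,
$$
|F^\circ\,\triangle\,Z_{s,x}|\le|\Sigma|\bigl(O(r)+903\rho N\bigr)\le\eta N/2.
$$
The members of the packing are disjoint, and so
$$
\sum_{P\in\cF}\mathrm{val}(P^\circ,\sigma)\ge|F^\circ\cap Z_{s,x}|-|F^\circ\setminus Z_{s,x}|/\eta\ge N/2.
$$
By~\eqref{eq:val}, the left side has expectation at most $6\gamma N$. Markov's inequality now shows that the error is at most $r$ with probability at most $12\gamma+o(1)<1/2$.
\end{proof}

This completes the scheme. Lemma~\ref{lem:scheme} gives the bound $\Omega(r\kappa^2/\epsilon)=\Omega(d^3/(\epsilon\,\mathrm{polylog}\,d))$ for all $\epsilon$ below a constant, and Theorem~\ref{thm:lower} follows. \qed

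\begin{thebibliography}{99}

\bibitem{BLWZ} M.-F. Balcan, Y. Li, D. P. Woodruff and H. Zhang. Testing matrix rank, optimally. In {\em SODA}, pages 727--746, 2019.

\bibitem{BBB} F. Ban, V. Bhattiprolu, K. Bringmann, P. Kolev, E. Lee and D. P. Woodruff. A PTAS for $\ell_p$-low rank approximation. In {\em SODA}, 2019.

\bibitem{BFLR} O. Ben-Eliezer, E. Fischer, A. Levi and R. D. Rothblum. Hard properties with (very) short PCPPs and their applications. In {\em ITCS}, 2020.

\bibitem{BHR} E. Ben-Sasson, P. Harsha and S. Raskhodnikova. Some 3CNF properties are hard to test. {\em SIAM Journal on Computing}, 35(1):1--21, 2005.

\bibitem{BS} E. Ben-Sasson and M. Sudan. Short PCPs with polylog query complexity. {\em SIAM Journal on Computing}, 38(2):551--607, 2008.

\bibitem{Bsh23} N. H. Bshouty. On property testing of the binary rank. In {\em MFCS}, 2023.

\bibitem{Bsh26} N. H. Bshouty. Nonadaptive one-sided testing of binary rank. arXiv:2611.14163, 2026.

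\bibitem{Din} I. Dinur. The PCP theorem by gap amplification. {\em Journal of the ACM}, 54(3), 2007.

\bibitem{Gal} R. G. Gallager. {\em Low-Density Parity-Check Codes}. MIT Press, 1963.

\bibitem{GGR} O. Goldreich, S. Goldwasser and D. Ron. Property testing and its connection to learning and approximation. {\em Journal of the ACM}, 45(4):653--750, 1998.

\bibitem{GPJL} D. A. Gregory, N. J. Pullman, K. F. Jones and J. R. Lundgren. Biclique coverings of regular bigraphs and minimum semiring ranks of regular matrices. {\em Journal of Combinatorial Theory, Series B}, 51(1):73--89, 1991.

\bibitem{JR} T. Jiang and B. Ravikumar. Minimal NFA problems are hard. {\em SIAM Journal on Computing}, 22(6):1117--1141, 1993.

\bibitem{KS} R. Krauthgamer and O. Sasson. Property testing of data dimensionality. In {\em SODA}, pages 18--27, 2003.

\bibitem{KOR} E. Kushilevitz, R. Ostrovsky and Y. Rabani. Efficient search for approximate nearest neighbor in high dimensional spaces. {\em SIAM Journal on Computing}, 30(2):457--474, 2000.

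\bibitem{LWW} Y. Li, Z. Wang and D. P. Woodruff. Improved testing of low rank matrices. In {\em KDD}, pages 691--700, 2014.

\bibitem{Mie} T. Mie. Short PCPPs verifiable in polylogarithmic time with $O(1)$ queries. {\em Annals of Mathematics and Artificial Intelligence}, 56:313--338, 2009.

\bibitem{PY} C. H. Papadimitriou and M. Yannakakis. Optimization, approximation, and complexity classes. {\em Journal of Computer and System Sciences}, 43(3):425--440, 1991.

\bibitem{Par} M. Parnas. Testing the binary rank with polynomial query complexity. arXiv:2609.10496, 2026.

\bibitem{PRS} M. Parnas, D. Ron and A. Shraibman. Property testing of the Boolean and binary rank. {\em Theory of Computing Systems}, 65(8):1193--1210, 2021.

\bibitem{RS} R. Rubinfeld and M. Sudan. Robust characterizations of polynomials with applications to program testing. {\em SIAM Journal on Computing}, 25(2):252--271, 1996.

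\bibitem{SS} M. Sipser and D. A. Spielman. Expander codes. {\em IEEE Transactions on Information Theory}, 42(6):1710--1722, 1996.

\end{thebibliography}

\end{document}
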